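\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}

\newproof{proof}{Proof}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{eg}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{On the Phases of a Product of Two Sectorial Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Wang, Chen, Khong, and Qiu that, for sectorial matrices $A$ and $B$, the arguments of the eigenvalues of $AB$ are majorized by the sum of the phases of $A$ and $B$. We bring $AB$ to triangular form and compare leading principal minors in the identity $B^*AB=B^*(AB)$. The only other ingredient is interlacing, which is proved by counting dimensions. No compound numerical range, limiting argument, or earlier majorization theorem is needed.
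\end{abstract}

\begin{keyword}
phases \sep sectorial matrices \sep majorization \sep interlacing \sep Schur triangularization

\MSC[2010] 15A18 \sep 15A42 \sep 15A60
\end{keyword}

\end{frontmatter}

\section{Introduction}
When two nonzero complex numbers are multiplied, their magnitudes multiply and their phases add:
\[
|ab|=|a||b|,\qquad \angle(ab)=\angle a+\angle b \pmod{2\pi}.
\]
For matrices, both rules turn into majorization relations. Recall that $x\prec y$, for $x,y\in\mathbb{R}^n$, means that the sum of the $k$ largest entries of $x$ is at most the sum of the $k$ largest entries of $y$ for each $k$, with equality for $k=n$.

The rule for magnitudes is classical. If $A$ and $B$ are nonsingular, and $\lambda(\cdot)$ and $\sigma(\cdot)$ list the eigenvalues and the non-increasingly ordered singular values, then the inequalities of Weyl and Horn \cite[Chapter 9]{Marshall} give
\[
\log|\lambda(AB)|\prec\log\sigma(A)+\log\sigma(B).
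\]
The rule for phases is due to Wang, Chen, Khong, and Qiu \cite[Theorem 6.2]{WCKQ}. Taking as the phases $\phi(C)$ of a sectorial matrix $C$ the canonical angles of Furtado and Johnson \cite{FJ2001}, they obtained
\begin{equation}\label{eq:main}
\angle\lambda(AB)\prec\phi(A)+\phi(B).
\end{equation}
The case $B=I$ goes back to Horn and Steinberg \cite[Lemma 9]{HS}; see also \cite[Theorem 1]{FJ2001}. The relation (\ref{eq:main}) was later extended to semi-sectorial matrices in \cite{QWMC}, by an argument that takes (\ref{eq:main}) as its starting point, and a product theorem for tensors was given in \cite{LWZ}.

The proof in \cite{WCKQ}, which is the only one we know, runs through compound numerical ranges. A spectral inclusion is established for $AB^{-1}$, first in the diagonalizable case and then by a limit in the Hausdorff metric. A second inclusion removes the inverse. These are combined with an extremal principle for sums of phases, which rests on an interlacing theorem from \cite{FJ2003}, and with the equality between the sum of the phases of a matrix and the sum of the arguments of its eigenvalues. Along the way, an identity between products must be converted into one between real sums of arguments. Example~\ref{eg:branch} shows that this conversion needs a justification of its own.

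In this paper, we prove (\ref{eq:main}) directly. Once $AB$ is triangular, the single identity $B^*AB=B^*(AB)$ splits the argument of each eigenvalue into a contribution from $A$ and a contribution from $B$. Interlacing then bounds the partial sums and also excludes stray multiples of $2\pi$. The whole proof consists of Lemma~\ref{lem:minors} and the computation following Theorem~\ref{thm:main}.

Several of the ideas are borrowed. Triangularizing and then bounding leading minors is a standard route to Weyl's inequality. Comparing a product of eigenvalues with determinants of compressions of the two factors is the idea behind \cite[Lemmas 5.1 and 5.3]{WCKQ}. The interlacing of phases is known \cite{FJ2003}, and our proof of it is the Courant--Fischer dimension count, whose version for phases is \cite[Lemma 8]{HS}. Bounds on the arguments of ratios of leading minors also appear in connection with the complex convexity theorem of Gindikin and Kr\"otz \cite{GK}. None of these results is assumed below.

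\section{Phases of a sectorial matrix}
We begin by recalling the definition from \cite{WCKQ}. A matrix $C\in\mathbb{C}^{n\times n}$ is \emph{sectorial} if its numerical range $\{x^*Cx:\|x\|=1\}$ omits the origin. Since the numerical range is compact and convex, this amounts to the existence of an interval $J=(\theta,\theta+\pi)$ such that
\begin{equation}\label{eq:half}
x^*Cx\in\{re^{it}:r>0,\ t\in J\}\quad\text{for all }x\neq0.
\end{equation}
We then say that $C$ has \emph{phases in $J$}, and we take $\angle x^*Cx$ in $J$. Property (\ref{eq:half}) passes, with the same $J$, to principal submatrices and to congruent matrices.

Such a matrix has a \emph{sectorial decomposition}
\begin{equation}\label{eq:dec}
C=T^*DT,\qquad D=\mathrm{diag}\{e^{i\phi_1(C)},\dots,e^{i\phi_n(C)}\},
\end{equation}
with $T$ nonsingular and $\phi_1(C)\geq\dots\geq\phi_n(C)$ in $J$. Indeed, a rotation of $C$ has positive definite Hermitian part, so it is congruent to $I+iK$ with $K$ Hermitian, and it remains to diagonalize $K$ and rescale. The \emph{phases} of $C$ are the entries of $\phi(C)=[\phi_1(C)\ \cdots\ \phi_n(C)]$.

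Given (\ref{eq:dec}), consider the subspaces
\[
\mathcal{M}_j(C)=\{x:(Tx)_l=0\text{ for }l>j\},\qquad
\mathcal{N}_j(C)=\{x:(Tx)_l=0\text{ for }l<j\},
\]
of dimensions $j$ and $n-j+1$. Since $x^*Cx=\sum_l|(Tx)_l|^2e^{i\phi_l(C)}$ and $J$ has length $\pi$, nonzero vectors $x$ satisfy
\begin{equation}\label{eq:sub}
\angle x^*Cx\geq\phi_j(C)\ \text{ on }\mathcal{M}_j(C),\qquad
\angle x^*Cx\leq\phi_j(C)\ \text{ on }\mathcal{N}_j(C).
\end{equation}
The subspace $\mathcal{M}_j$ of one decomposition meets the subspace $\mathcal{N}_j$ of any other nontrivially. Hence the phases do not depend on the decomposition, and so they are unchanged by congruence.

\section{Phases of leading principal submatrices}
Denote by $C_k$ the leading $k\times k$ submatrix of $C$. If $C$ is sectorial with phases in $J$, then so is $C_k$, and we set
\[
s_0(C)=0,\qquad s_k(C)=\sum_{j=1}^k\phi_j(C_k),\quad k=1,\dots,n.
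\]
For a Hermitian matrix, Cauchy's interlacing theorem controls the traces of the leading submatrices. The next lemma does the same for the sums $s_k(C)$.

\begin{lemma}\label{lem:minors}
Let $C\in\mathbb{C}^{n\times n}$ be sectorial with phases in $J$. For $k=1,\dots,n$,
\begin{enumerate}
\item[(a)] $\det C_k$ is a positive multiple of $e^{is_k(C)}$;
\item[(b)] $s_k(C)-s_{k-1}(C)\in J$;
\item[(c)] $s_k(C)\leq\sum_{j=1}^k\phi_j(C)$, with equality when $k=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking determinants in a sectorial decomposition of $C_k$ gives (a).

Regard $\mathbb{C}^{k-1}$ as the subspace of $\mathbb{C}^k$ with last coordinate zero, on which the quadratic forms of $C_{k-1}$ and $C_k$ agree. For $1\leq j<k$, in each of the pairs
\[
\mathcal{N}_j(C_k),\ \mathcal{M}_j(C_{k-1})\qquad\text{and}\qquad
\mathcal{N}_j(C_{k-1}),\ \mathcal{M}_{j+1}(C_k),
\]
the dimensions add up to $k+1$, so the two subspaces share a nonzero vector. Applying (\ref{eq:sub}) to these two vectors yields
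\begin{equation}\label{eq:interlace}
\phi_j(C_k)\geq\phi_j(C_{k-1})\geq\phi_{j+1}(C_k).
\end{equation}
Summing over $j<k$, we get $\phi_k(C_k)\leq s_k(C)-s_{k-1}(C)\leq\phi_1(C_k)$, which proves (b). Iterating the first inequality in (\ref{eq:interlace}) gives $\phi_j(C_k)\leq\phi_j(C)$, which proves (c), since $C_n=C$.
\end{proof}

\section{Phases of a product}
We can now prove \cite[Theorem 6.2]{WCKQ}. The normalization of $\theta_1$ and $\theta_2$ made there plays no role, so we allow them to be any real numbers.

\begin{theorem}\label{thm:main}
Let $A,B\in\mathbb{C}^{n\times n}$ be sectorial with phases in $(\theta_1,\theta_1+\pi)$ and $(\theta_2,\theta_2+\pi)$, respectively. Then every eigenvalue of $AB$ has an argument in $(\theta_1+\theta_2,\theta_1+\theta_2+2\pi)$, and with these arguments
\[
\angle\lambda(AB)\prec\phi(A)+\phi(B).
\]
\end{theorem}

\begin{proof}
The eigenvalues $\lambda_1,\dots,\lambda_n$ of $AB$ are nonzero. Take their arguments in $L=[\theta_1+\theta_2,\theta_1+\theta_2+2\pi)$ and number them so that $\angle\lambda_1\geq\dots\geq\angle\lambda_n$. By Schur's theorem \cite[Theorem 2.3.1]{HJ}, there is a unitary $U$ such that $U^*ABU$ is upper triangular with diagonal $\lambda_1,\dots,\lambda_n$ in this order. Replacing $A,B$ by $U^*AU,U^*BU$, which have the same phases, we may assume that $AB$ itself has this form.

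Let $G=B^*AB$. It is congruent to $A$, so $\phi(G)=\phi(A)$. Because $AB$ is upper triangular, $G_k=(B_k)^*(AB)_k$, and therefore
\[
\det G_k=\overline{\det B_k}\;\lambda_1\cdots\lambda_k .
\]
By Lemma~\ref{lem:minors}(a), $\lambda_1\cdots\lambda_k$ is a positive multiple of $e^{i(s_k(G)+s_k(B))}$. Dividing consecutive products, we find that
\begin{equation}\label{eq:split}
\angle\lambda_k=\bigl(s_k(G)-s_{k-1}(G)\bigr)+\bigl(s_k(B)-s_{k-1}(B)\bigr)
\end{equation}
modulo $2\pi$. The left side lies in $L$, and by Lemma~\ref{lem:minors}(b) the right side lies in the interior of $L$. Hence (\ref{eq:split}) is an equality of real numbers, and $\angle\lambda_k$ lies in the stated open interval. Summing (\ref{eq:split}) and using Lemma~\ref{lem:minors}(c), we obtain
\[
\sum_{j=1}^k\angle\lambda_j=s_k(G)+s_k(B)\leq\sum_{j=1}^k\bigl(\phi_j(A)+\phi_j(B)\bigr),\qquad k=1,\dots,n,
\]
with equality when $k=n$.
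\end{proof}

The proof fixes the branch of the argument one eigenvalue at a time. In the arXiv version of \cite{WCKQ}, one instead takes, for each $k$, full-rank $X,Y\in\mathbb{C}^{n\times k}$ with
\begin{equation}\label{eq:prod}
\lambda_1\cdots\lambda_k=\det(X^*AX)\det(Y^*BY)
\end{equation}
and equates the sums of arguments on the two sides. The following example shows that (\ref{eq:prod}) alone does not permit this.

\begin{eg}\label{eg:branch}
Let $\omega=e^{i\pi/3}$ and $A=B=\mathrm{diag}\{\omega,\omega,\bar\omega,\bar\omega\}$, with phases in $(-\pi/2,\pi/2)$. Take $k=2$, $X=[e_3\ e_4]$, and $Y=[e_1\ e_3]$, where the $e_j$ are the standard basis vectors. Both sides of (\ref{eq:prod}) equal $\omega^4$. However, $\angle\lambda_1+\angle\lambda_2=4\pi/3$, while the phases of $X^*AX$ and $Y^*BY$ add up to $-2\pi/3$.
\end{eg}

Our proof amounts to choosing for $X$ and $Y$ the first $k$ columns of $BU$ and of $U$. These choices are nested as $k$ grows, which is why interlacing rules out such a discrepancy.

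\section{Conclusions}
In this paper, we have derived the majorization $\angle\lambda(AB)\prec\phi(A)+\phi(B)$ for all sectorial $A$ and $B$ from Schur triangularization and a dimension count. The argument treats diagonalizable and non-diagonalizable products alike, determines the branch of every argument, and contains the Horn--Steinberg case $B=I$. The consequences of the theorem, such as the rank robustness results in \cite{WCKQ} and the semi-sectorial extension in \cite{QWMC}, can thus be obtained without compound numerical ranges.

\end{document}
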